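\documentclass[a4paper,11pt]{amsart}
\usepackage[textwidth=15cm,textheight=24cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The norm of the Ces\`aro operator]{The critical exponent for the norm of the Ces\`aro operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siskakis showed in 1987 that the Ces\`aro operator has norm $p$ on the Hardy space $H^p$ for $p\ge2$, and left the range $1\le p<2$ open. We prove that there is a single critical exponent $p_0$, with $1.45<p_0\le1.6$, such that the norm equals $p$ if and only if $p\ge p_0$. We characterize $p_0$ by a convex variational problem on the circle. On the Bergman space $A^p$, where the value $p/2$ was known for $p\ge4$, we show that this value is correct for $p\ge3.5$ and too small for $p\le2.7$.
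\end{abstract}

\maketitle

\section{Introduction}

The Hilbert matrix operator $\HH$ and the Ces\`aro operator $\CC$ are averages of almost the same weighted composition operators. With $\omega_t(z)=1/((t-1)z+1)$ and $\phi_t=t\omega_t$,
\[
\HH f(z)=\int_0^1\omega_t(z)f(\phi_t(z))\,dt,\qquad
\CC f(z)=\int_0^1\omega_t(z)f(z\phi_t(z))\,dt .
\]
For both operators, the classical estimates of the integrand give the exact norm on the Hardy spaces $H^p$ with $p\ge2$ and on the Bergman spaces $A^p$ with $p\ge4$. The difficulty lies below these exponents.

For $\HH$ the outcome is known. The estimates are due to Diamantopoulos and Siskakis \cite{DS} and Diamantopoulos \cite{D}. Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV} showed that they are sharp, and that the norm on $H^p$ is $\pi/\sin(\pi/p)$ for all $1<p<\infty$. Bo\v{z}in and Karapetrovi\'c \cite{BK} extended the value $\pi/\sin(2\pi/p)$ on $A^p$ to $2<p<4$, and Lindstr\"om, Miihkinen and Wikman \cite{LMW} simplified their proof. So both formulas hold wherever $\HH$ is bounded. Wulan, Zhou and Zhu \cite{WZZ} recently found that the corresponding formula on weighted Bergman spaces can fail when $p$ is very large.

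The problem for $\CC$ is older. The norm on $H^2$ is $2$; see \cite{BHS}. Siskakis \cite{S1,S2} proved that
\[
\|\CC\|_{H^p\to H^p}=p\quad(p\ge2),\qquad p\le\|\CC\|_{H^p\to H^p}\le2\quad(1\le p<2),
\]
and later \cite{S3} that the norm on $A^p$ is $p/2$ for $p\ge4$ and lies between $p/2$ and $2$ for $1\le p<4$. The constant function shows that the norm on $H^1$ exceeds $1$, so the formula must break down somewhere. As far as we know, the exact norm has not been found on any $H^p$ with $p<2$ or on any $A^p$ with $p<4$.

Our main result, Theorem \ref{main}, says that the formula on $H^p$ survives well below $p=2$ and breaks down exactly once. There is a number $p_0\in(1.45,1.6]$ such that
\[
\|\CC\|_{H^p\to H^p}=p\quad\Longleftrightarrow\quad p\ge p_0 .
\]
For $p<p_0$ we lower the upper bound from $2$ to $5p/4$. Theorem \ref{bergman} shows that the formula on $A^p$ also breaks down inside the range $2<p<4$, in contrast with the result of \cite{BK,LMW} for $\HH$. We do not obtain a closed form for $p_0$ or the exact norm for $p<p_0$.

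We work with the inverse of $\CC$, which is a differential operator. It gives a functional of the boundary modulus of $\CC f$. Discarding one term makes this functional convex and monotone in $p$, and nothing is discarded when $z\CC f$ is starlike. The main step is to show, by means of an obstacle problem, that starlike functions are the only ones that need to be tested. We borrow three standard devices: the Lewy--Stampacchia inequality for obstacle problems \cite{LS}, Picone's inequality \cite{AH}, and the ground state substitution for nonlocal Hardy inequalities, as in \cite{FS}.

\section{Preliminaries}

Let $\D$ be the unit disc with normalized area measure $dA$, and let $\T$ be the unit circle with normalized arc length $dm$. These measures define the norms of $A^p$ and $H^p$. Functions on $\T$ are regarded as periodic functions of $\theta$. For $f(z)=\sum a_kz^k$,
\[
\CC f(z)=\sum_{n=0}^\infty\frac{a_0+\dots+a_n}{n+1}z^n=\frac1z\int_0^z\frac{f(w)}{1-w}\,dw .
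\]
Put $\zeta=1-z$. If $g=z\CC f$, then $g(0)=0$ and $f=\zeta g'$. We use the following facts from \cite{S1,S2,S3}. For $1\le p<\infty$, the operator $\CC$ is bounded on $H^p$ and on $A^p$, with norms at least $p$ and $p/2$ respectively, and its norm on $H^2$ is $2$. Polynomials divisible by $\zeta$ are dense in these spaces, so upper bounds need only be checked when $g$ is a polynomial.

If $u\in L^1(\T)$ is real and smooth near $\theta$, the radial derivative of its Poisson integral at $e^{i\theta}$ is
\begin{equation}\label{N}
Nu(\theta)=\operatorname{p.v.}\int_\T\frac{2(u(\theta)-u(\tau))}{|e^{i\theta}-e^{i\tau}|^2}\,dm(\tau).
\end{equation}
On the Sobolev space $W^{1,2}(\T)$, the operator $N$ is the Fourier multiplier $|n|$, and
\begin{equation}\label{form}
\int_\T v\,Nu\,dm=\iint\frac{(u(\theta)-u(\tau))(v(\theta)-v(\tau))}{|e^{i\theta}-e^{i\tau}|^2}\,dm(\theta)\,dm(\tau).
\end{equation}
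If $F$ is analytic and $\Re F$ is the Poisson integral of $u$, then $zF'=Nu-iu'$ on $\T$. For positive functions, \eqref{N} gives the pointwise inequalities
\begin{equation}\label{logs}
N\log w\ge\frac{Nw}{w},\qquad
(\rho_1+\rho_2)N\log(\rho_1+\rho_2)\le\rho_1N\log\rho_1+\rho_2N\log\rho_2 .
\end{equation}
The first follows from $\log x\ge1-1/x$. The second holds because $x\log(x/y)$ is convex and homogeneous.

Let $\sigma=\sqrt\zeta$ be the principal branch. On $\T$ write $s=|\zeta|=2|\sin(\theta/2)|$ and $\xi=\Re\sigma$. For $0<\theta<\pi$ write also $\sigma=\xi-i\eta$ and $\gamma=\cos(\theta/2)=ds/d\theta$. Then $\zeta=s^2/2-is\gamma$, and
\begin{equation}\label{geom}
\begin{gathered}
4\xi^2=s(2+s),\qquad4\eta^2=s(2-s),\qquad2\xi\eta=s\gamma,\qquad2\gamma\eta=\xi(2-s),\\
D:=|1+\sigma|^2=1+s+2\xi=(1+s-2\xi)^{-1}.
\end{gathered}
\end{equation}
In particular, $\xi$ is a concave function of $s\in[0,2]$, and $\xi\ge s/\sqrt2$.

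\section{The norm of the Ces\`aro operator on $H^p$}

For $p\ge1$ and a positive function $\rho=e^\ell$ on $\T$, define
\[
Q_p[\rho]=s\sqrt{(p+N\ell)_+^2+(\ell')^2},\qquad
E_p(\rho)=\int_\T\big(Q_p[\rho]^p-1\big)\rho\,dm,
\]
where $x_+=\max\{x,0\}$. Let
\[
\Lambda(p)=\inf\bigg\{\Big(\int_\T Q_p[\rho]^p\rho\,dm\Big)^{1/p}:\ \rho\in C^\infty(\T),\ \rho>0,\ \int_\T\rho\,dm=1\bigg\}.
\]
Thus $\Lambda(p)\ge1$ exactly when $E_p(\rho)\ge0$ for all smooth positive $\rho$.

\begin{lem}\label{basic}
The functional $E_p$ is convex. The function $\Lambda$ is nondecreasing and upper semicontinuous on $[1,\infty)$, and
\[
\|\CC\|_{H^p\to H^p}\le p/\Lambda(p).
\]
\end{lem}

\begin{proof}
Let $\rho=\rho_1+\rho_2$ and $t_j=\rho_j/\rho$. We have $(\log\rho)'=\sum t_j(\log\rho_j)'$, and $N\log\rho\le\sum t_jN\log\rho_j$ by \eqref{logs}. Hence $Q_p[\rho]\le\sum t_jQ_p[\rho_j]$, and Jensen's inequality gives $E_p(\rho)\le E_p(\rho_1)+E_p(\rho_2)$. Since $E_p$ is homogeneous, it is convex.

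For fixed $\rho$, both $Q_p[\rho]$ and the norm of $L^p(\rho\,dm)$ increase with $p$. So $\Lambda$ is an infimum of continuous nondecreasing functions.

Let $g\not\equiv0$ be a polynomial with $g(0)=0$. After a small dilation we may assume that $g$ has no zeros on $\T$. Write $g=IO$, where $I$ is a finite Blaschke product and $O$ is outer. On $\T$ we have $zI'/I=|I'|\ge1$, because $I(0)=0$. With $\rho=e^\ell=|g|^p$,
\[
p\,zg'/g=p|I'|+N\ell-i\ell'\quad\text{on }\T .
\]
Therefore $p^p|\zeta g'|^p\ge Q_p[\rho]^p\rho$, and $p\|\zeta g'\|_{H^p}\ge\Lambda(p)\|g\|_{H^p}$.
\end{proof}

The last estimate loses nothing if $g=zO$ and $p+N\ell\ge0$, that is, if $g$ is starlike. We next replace an arbitrary modulus by a starlike one.

\begin{lem}\label{obstacle}
Let $\ell$ be real, smooth and even. There is an even function $\ell^\sharp\in W^{1,2}(\T)$ with $\ell^\sharp\ge\ell$ such that $a=p+N\ell^\sharp$ satisfies
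\[
0\le a\le(p+N\ell)_+\ \text{ a.e.},\qquad a=0\ \text{ a.e. on }\{\ell^\sharp>\ell\}.
\]
\end{lem}

\begin{proof}
Put $A=p+N\ell$, so that $\int A\,dm=p$. If $A\ge0$, take $\ell^\sharp=\ell$. Otherwise $\int A_+\,dm>p$. The functions $a$ with $0\le a\le A_+$ and $\int a\,dm=p$ form a nonempty, convex, weakly compact subset of $L^2(\T)$. On this set the strictly convex functional $\sum_{n\ne0}|\hat a(n)-\hat A(n)|^2/|n|$ has a unique minimizer $a$. By uniqueness, $a$ is even. Let
\[
\psi_0(\theta)=\sum_{n\ne0}\frac{\hat a(n)-\hat A(n)}{|n|}e^{in\theta}.
\]
This function is real and even, and it belongs to $W^{1,2}(\T)$.

The first variation shows that $a$ minimizes $\int a\psi_0\,dm$ over the same set. Let $c$ be the essential supremum of $\psi_0$ on $\{a>0\}$, and put $\psi=\psi_0-c$. Then $a=0$ a.e. on $\{\psi>0\}$. Also $a=A_+$ a.e. on $\{\psi<0\}$, since otherwise some of the mass of $a$ could be moved to a lower level of $\psi_0$.

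It follows that $N\psi=a-A\ge0$ a.e. on $\{\psi<0\}$. For $\psi_-=(-\psi)_+$, formula \eqref{form} gives
\[
0\le\int_\T\psi_-N\psi\,dm\le-\int_\T\psi_-N\psi_-\,dm .
\]
Thus $\psi_-$ is constant. A positive constant would force $a=A_+$ a.e., which contradicts $\int a\,dm=p$. So $\psi\ge0$, and $\ell^\sharp=\ell+\psi$ has the required properties.
\end{proof}

On the arcs where the modulus has been raised, we need the following differential inequality. Its constant is the reason why the method detects the value $p$ of the norm.

\begin{lem}\label{gap}
Let $p\ge4/3$, let $\nu$ be an even probability measure on $\T$, and let $J$ be an open arc with $\nu(J)=0$. Put $v=e^\varphi$, where
\[
\varphi(\theta)=c-2\int_\T\log|e^{i\theta}-e^{i\tau}|\,d\nu(\tau)
\]
and $c$ is a real constant. Then $\varphi''>0$ on $J$, the function $\Phi=s^p|v'|^{p-2}v'$ is locally absolutely continuous on $J$, and
\[
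\Phi'\ge-p^{-p}v^{p-1}\quad\text{a.e. on }J.
\]
\end{lem}

\begin{proof}
On $J$ we have $\varphi''=\frac12\int\csc^2\frac{\theta-\tau}2\,d\nu(\tau)>0$. Hence $v''>0$, so $v'$ has at most one zero in $J$, and this zero is simple. This gives the local absolute continuity.

By symmetry it suffices to consider $0<\theta<\pi$. If $v'(\theta)>0$, then $\Phi'(\theta)\ge0$, because $s$ and $v'$ are increasing. Suppose that $b=-\varphi'(\theta)>0$, and put $y=\cot(\theta/2)=2s'/s$. Differentiation gives
\begin{equation}\label{flux}
-\frac{\Phi'}{v^{p-1}}=s^pb^{p-2}\Big(\frac p2yb-(p-1)(\varphi''+b^2)\Big).
\end{equation}

\textbf{(1)} Case $b\ge2y$. The last factor in \eqref{flux} is at most $b^2(p/4-p+1)\le0$.

\textbf{(2)} Case $b<2y$. Since $\nu$ is even, $\varphi$ differs by a constant from $-\int\log|\cos\tau-\cos\theta|\,d\nu(\tau)$. Differentiating twice, we find
\[
\varphi''+\varphi'\cot\theta-1=\int_\T\frac{\sin^2\tau}{(\cos\tau-\cos\theta)^2}\,d\nu(\tau)\ge0 .
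\]
As $2\cot\theta=y-1/y$, this yields $\varphi''\ge1+by/2-b/(2y)\ge by/2$. With $t=sb$, the right-hand side of \eqref{flux} is therefore at most
\[
t^{p-1}\big(\cos(\theta/2)-(p-1)t\big)\le t^{p-1}\big(1-(p-1)t\big)\le p^{-p}.
\]
The last maximum is attained at $t=1/p$.
\end{proof}

We can now prove a converse to Lemma \ref{basic} at the critical level.

\begin{lem}\label{converse}
Let $p\ge4/3$ and $\Lambda(p)<1$. Then there is $f\in H^p$ such that $\|\CC f\|_{H^p}>p\|f\|_{H^p}$ and $z\CC f$ is a starlike function with real coefficients.
\end{lem}

\begin{proof}
Choose a smooth $\rho=e^\ell$ with $E_p(\rho)<0$. Since $E_p$ is convex and invariant under $\theta\mapsto-\theta$, we may take $\rho$ even. Let $\ell^\sharp$ and $a$ be as in Lemma \ref{obstacle}, and put $\rho^\sharp=e^{\ell^\sharp}$. Then $d\nu=a\,dm/p$ is an even probability measure. Comparing Fourier coefficients shows that $\ell^\sharp/p$ is the function $\varphi$ of Lemma \ref{gap}, for a suitable $c$. Define
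\[
g(z)=z\exp\Big(c-2\int_\T\log(1-e^{-i\tau}z)\,d\nu(\tau)\Big),\qquad f=\zeta g'.
\]
Then $g$ has real coefficients, $|g|^p=\rho^\sharp$ on $\T$, and
\[
\frac{zg'(z)}{g(z)}=\int_\T\frac{e^{i\tau}+z}{e^{i\tau}-z}\,d\nu(\tau).
\]
So $g$ is starlike. Since $a$ is bounded, $g\in H^\infty$, and $zg'/g\in H^p$ by the M.~Riesz theorem. The boundary values of $p\,zg'/g$ are $a-i(\ell^\sharp)'$, with $a\ge0$. Hence $f\in H^p$ and
\[
p^p\|f\|_{H^p}^p-\|\CC f\|_{H^p}^p=E_p(\rho^\sharp).
\]
It remains to show that $E_p(\rho^\sharp)\le E_p(\rho)$.

Almost everywhere on $\{\ell^\sharp=\ell\}$ the two functions have the same derivative, and $a\le(p+N\ell)_+$. So $Q_p[\rho^\sharp]\le Q_p[\rho]$ there.

Let $J$ be a component of the open set $\{\ell^\sharp>\ell\}$. Then $\nu(J)=0$, and in particular $J\neq\T$. Put $u=e^{\ell/p}$ and $v=e^{\ell^\sharp/p}$. On $J$,
\[
Q_p[\rho]^p\rho\ge p^ps^p|u'|^p,\qquad Q_p[\rho^\sharp]^p\rho^\sharp=p^ps^p|v'|^p .
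\]
The function $v$ is convex on $J$, lies above the smooth function $u$, and meets it at both endpoints. So $v'$ is bounded on $J$. The function $w=(u^p-v^p)/v^{p-1}$ is negative on $J$ and vanishes at the endpoints. The tangent line inequality for $|x|^p$ at the point $uv'/v$ gives Picone's inequality
\[
|u'|^p-|v'|^p\ge|v'|^{p-2}v'w'.
\]
We multiply by $s^p$, integrate by parts on compact subarcs that exhaust $J$, and apply Lemma \ref{gap}. The boundary terms tend to zero, and we obtain
\[
\int_Js^p\big(|u'|^p-|v'|^p\big)\,dm\ge p^{-p}\int_Jv^{p-1}w\,dm=p^{-p}\int_J(\rho-\rho^\sharp)\,dm .
\]
Thus $J$ contributes no more to $E_p(\rho^\sharp)$ than to $E_p(\rho)$. Summing over the components completes the proof.
\end{proof}

The next two lemmas locate the point at which $\Lambda$ reaches $1$.

\begin{lem}\label{lower}
If $1\le p\le4/3$ or $p=29/20$, then $\|\CC\|_{H^p\to H^p}>p$.
\end{lem}

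\begin{proof}
Let $K=1$ or $K=1/(1+\sigma)$. For small $\varepsilon>0$ put
\[
G=\zeta^{\varepsilon-1/2}K,\qquad g=zG^{2/p},\qquad f=\zeta g'.
\]
Then $pf=(q-2\varepsilon z)G^{2/p}$, where $q=p\zeta+z+2z\zeta K'/K$ is bounded. In particular $f\in H^p$. On $\T$ both $q$ and $K$ equal $1+O(\sqrt s)$, so that
\[
|q-2\varepsilon z|^p=|q|^p-2p\varepsilon+O(\varepsilon^2+\varepsilon\sqrt s)
\]
uniformly. Since $2\varepsilon\int_0^\pi s^{2\varepsilon-1}\,d\theta\to1$, we get
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\pi\big(p^p\|f\|_{H^p}^p-\|\CC f\|_{H^p}^p\big)=\int_0^\pi\big(|q|^p-1\big)\frac{|K|^2}s\,d\theta-p .
\end{equation}
It suffices to make this limit negative.

\textbf{(1)} Case $1\le p\le4/3$. Take $K=1$. Then $q=1+(p-1)\zeta$ and $|q|^2=1+p(p-1)s^2$. Hence $|q|^p-1\le\frac12p^2(p-1)s^2$. As $\int_0^\pi s\,d\theta=4$, the limit is at most $p(2p(p-1)-1)<0$.

\textbf{(2)} Case $p=29/20$. Take $K=1/(1+\sigma)$ and put $d=2-p=0.55$. Then
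\[
q=1+\sigma-d\zeta=1+Y-iZ,\qquad Y=\xi-\tfrac12ds^2,\qquad Z=\eta(1-2d\xi).
\]
We have $Y\ge s/\sqrt2-ds\ge0$, and therefore
\[
|q|^p\le(1+Y)^p+\tfrac p2Z^2\le1+p\big(Y+\tfrac{p-1}2Y^2+\tfrac12Z^2\big).
\]
By \eqref{geom}, $|K|^2=1+s-2\xi$. The integrals we need are thus combinations of
\begin{align*}
\int_0^\pi s^k\,d\theta&=\pi,\ 4,\ 2\pi,\ \tfrac{32}3,\ 6\pi&&(k=0,\dots,4),\\
\int_0^\pi\xi s^k\,d\theta&=\pi,\ \pi,\ \tfrac{3\pi}2,\ \tfrac{5\pi}2,\ \tfrac{35\pi}8&&(k=-1,\dots,3).
\end{align*}
The second row consists of Beta integrals, because $\xi\,d\theta=\sqrt{s/(2-s)}\,ds$. Writing $\langle F\rangle=\int_0^\pi F|K|^2s^{-1}\,d\theta$, we find
\begin{align*}
\langle Y\rangle&=\pi-2-\tfrac d2(4-\pi)<0.9056,\\
\langle Y^2\rangle&=\tfrac34(4-\pi)-d\big(2\pi-\tfrac{16}3\big)+\tfrac{d^2}4\big(\tfrac{32}3-\tfrac{11\pi}4\big)<0.2748,\\
\langle Z^2\rangle&=\tfrac14(4-\pi)-d\big(\pi-\tfrac83\big)+d^2\big(\tfrac43-\tfrac{5\pi}{16}\big)<0.0598 .
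\end{align*}
Since $0.9056+0.225\cdot0.2748+0.5\cdot0.0598<0.998$, the limit \eqref{limit} is negative.
\end{proof}

\begin{lem}\label{upper}
We have $\Lambda(8/5)\ge1$.
\end{lem}

\begin{proof}
Let $p=8/5$, and let $\rho=e^\ell$ be smooth. Define an even function $\alpha\ge0$ and an odd function $\beta$ by
\[
\alpha=\tfrac25s(s+\xi),\qquad\beta=s\gamma\big(1-\tfrac s4\big)+\tfrac25s\eta\qquad(0\le\theta\le\pi).
\]
The function $\beta$ vanishes at $0$ and $\pi$, and it is Lipschitz on $\T$. Put $X=(\alpha^2+\beta^2)/s^2-1$. The inequalities of Cauchy--Schwarz and Young give
\begin{equation}\label{young}
\alpha(p+N\ell)-\beta\ell'\le Q_p[\rho](1+X)^{1/2}\le\tfrac58Q_p[\rho]^p+\tfrac38(1+X)^{4/3}.
\end{equation}
We integrate this against $\rho\,dm$. The second term on the left becomes $\int\beta'\rho\,dm$.

For the first term we compare $\rho$ with $\rho_0=1/(sD)=|\sigma(1+\sigma)|^{-2}$. Put
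\[
w=\rho/\rho_0,\qquad h=\alpha\rho_0=\tfrac25\Re\frac\sigma{1+\sigma}.
\]
Both $\log\rho_0$ and $h$ are real parts of explicit analytic functions. Differentiating these, we get for $\theta\ne0$
\[
N\log\rho_0=\frac\xi s-\frac32,\qquad Nh=\frac25\Big(\frac{1+\xi}D-\frac\xi{2s}\Big).
\]
The function $w$ is Lipschitz, and the derivative of $\sigma/(1+\sigma)$ lies in $H^1$. Hence $\int hNw\,dm=\int wNh\,dm$. By \eqref{logs}, $\alpha\rho\,N\log w\ge hNw$. Since $\ell=\log\rho_0+\log w$, it follows that
\[
\int_\T\alpha(p+N\ell)\rho\,dm\ge\int_\T V\rho\,dm,
\]
where
\[
V=\alpha(p+N\log\rho_0)+\frac{Nh}{\rho_0}=\tfrac25\big(s-\tfrac12\xi+ps\xi+(p-\tfrac32)s^2\big).
\]
In view of \eqref{young}, we will have $E_p(\rho)\ge0$ once we check that
\begin{equation}\label{check}
\beta'+V\ge\tfrac58+\tfrac38(1+X)^{4/3},\qquad0<s<2 .
\end{equation}

All decimals in the following identities are exact. From \eqref{geom} and $(s\eta)'=\xi(\frac32-s)$ we obtain
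\[
\beta'+V=1-0.1s-0.46s^2+\tfrac3{16}s^3+\xi(0.4+0.24s)
\]
and $X=\xi P-sR$, where
\[
P=0.8-0.28s+0.1s^2,\qquad R=0.34+0.0275s-\tfrac18s^2+\tfrac1{64}s^3 .
\]
Consequently $\beta'+V=1+X/2+sS$, with
\[
S=0.07-0.44625s+\tfrac18s^2+\tfrac1{128}s^3+\xi(0.38-0.05s).
\]
On $[0,2]$ we have $0.6\le P\le0.8$ and $0\le R\le0.35$. Since $\xi\ge s/\sqrt2$, this gives $0\le X\le\xi P$. By Taylor's formula, the right-hand side of \eqref{check} is at most $1+X/2+X^2/12$. As $\xi^2=s(2+s)/4$, it is enough to prove that
\[
S\ge P^2(2+s)/48 .
\]

\textbf{(1)} Case $s\le2/3$. Here $\xi\ge s$, so $S\ge0.07-0.06625s+0.075s^2>0.055$. On the other hand, $P^2(2+s)/48<0.036$.

\textbf{(2)} Case $2/3\le s\le2$. The convexity of $P$ and the concavity of $\xi$ give $P\le2/3$ and $\xi\ge0.29+0.56s$, since both inequalities hold at the endpoints. Using also $s^3\ge2s^2-s$, we get
\[
S-\frac{2+s}{108}\ge0.1616-0.2651s+0.1126s^2 .
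\]
This quadratic has negative discriminant, so it is positive.
\end{proof}

One more estimate controls the norm below the critical exponent.

\begin{lem}\label{one}
We have $\Lambda(1)\ge4/5$.
\end{lem}

\begin{proof}
Write a smooth positive $\rho$ as $|G|^2$, with $G=\sum G_nz^n$ outer. Since $\Re\zeta\ge0$, we have $Q_1[\rho]\ge\Re\big(\zeta(1+2zG'/G)\big)$. With $w_n=n+\frac12$, summation by parts gives
\begin{align*}
\int_\T Q_1[\rho]\rho\,dm&\ge\sum_{n\ge0}(2n+1)\big(|G_n|^2-\Re(G_n\overline{G_{n+1}})\big)\\
&=\|G\|_{H^2}^2-\tfrac12|G_0|^2+\sum_{n\ge0}w_n|G_n-G_{n+1}|^2 .
\end{align*}
Let $c_0=0.5$, $c_1=0.75$, $c_2=0.87$, and $c_n=0.93$ for $n\ge3$. These numbers satisfy $w_nc_{n+1}/(w_n+c_{n+1})\ge c_n-\frac15$ for all $n$. Minimizing over $G_{n+1}$ therefore shows that
\[
w_n|G_n-G_{n+1}|^2+c_{n+1}|G_{n+1}|^2\ge\big(c_n-\tfrac15\big)|G_n|^2 .
\]
Summing over $n$, we obtain $\sum w_n|G_n-G_{n+1}|^2\ge\frac12|G_0|^2-\frac15\|G\|_{H^2}^2$, and the lemma follows.
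\end{proof}

\begin{thm}\label{main}
There is a number $p_0$, with $29/20<p_0\le8/5$, such that
\[
\|\CC\|_{H^p\to H^p}=p\quad\text{for }p\ge p_0,\qquad
p<\|\CC\|_{H^p\to H^p}\le\tfrac54p\quad\text{for }1\le p<p_0 .
\]
It is the least $p$ for which the convex functional $E_p$ is nonnegative on smooth positive functions. It is also the least $p\ge1$ for which $\|g\|_{H^p}\le p\|(1-z)g'\|_{H^p}$ holds for all starlike functions $g$ with real coefficients.
\end{thm}

\begin{proof}
By Lemmas \ref{basic} and \ref{upper}, the set $\{p\ge1:\Lambda(p)\ge1\}$ is a closed half-line $[p_0,\infty)$ with $p_0\le8/5$. By Lemmas \ref{basic} and \ref{lower}, $\Lambda(29/20)<1$. Hence $p_0>29/20$.

For $p\ge p_0$, Lemma \ref{basic} shows that the norm is at most $p$, and the reverse inequality was recalled in Section 2. For $4/3\le p<p_0$ the norm exceeds $p$ by Lemma \ref{converse}. For $1\le p\le4/3$ it exceeds $p$ by case (1) of Lemma \ref{lower}, where the test function is $g=z(1-z)^{(2\varepsilon-1)/p}$. In both ranges $g$ is starlike with real coefficients, which proves the last assertion. Finally, $\Lambda(p)\ge\Lambda(1)\ge4/5$ gives the upper bound $5p/4$.
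\end{proof}

Rough numerical integration with variants of the functions in Lemmas \ref{lower} and \ref{upper} suggests that $1.49<p_0<1.53$. We have not proved this, and we do not know on which side of $3/2$ the number $p_0$ lies.

\section{The norm of the Ces\`aro operator on $A^p$}

On the Bergman spaces, integration by parts produces a boundary term. The next lemma lets this term absorb a negative contribution from the interior.

\begin{lem}\label{trace}
For every polynomial $h$ and every $p\ge1$,
\[
\int_\D|h|^p\Re\zeta\,dA\le4\int_\T|h|^p\Re\zeta\,dm .
\]
\end{lem}

\begin{proof}
We may assume that $h\not\equiv0$. Let $G$ be the outer function with $|G|^2=|h|^p$ on $\T$, so that $|h|^p\le|G|^2$ in $\D$. Put $K=\zeta G$. The Taylor coefficients of $G$ are the partial sums of those of $K$. Hence
\[
\int_\D|G|^2\Re\zeta\,dA=\Re\int_\D G\overline K\,dA=\Re\langle\CC K,K\rangle_{H^2}\le2\|K\|_{H^2}^2 .
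\]
Since $|\zeta|^2=2\Re\zeta$ on $\T$, the claim follows.
\end{proof}

\begin{thm}\label{bergman}
If $p\ge7/2$, then $\|\CC\|_{A^p\to A^p}=p/2$. If $1\le p\le27/10$, then $\|\CC\|_{A^p\to A^p}>p/2$.
\end{thm}

\begin{proof}
\textbf{(1)} Case $p\ge7/2$. Let $h$ be a polynomial and $f=\zeta(zh)'$, so that $\CC f=h$. For $U=|h|^p$ we have
\[
\tfrac p2|h|^{p-2}\bar hf=\zeta\big(\tfrac p2U+z\,\partial_zU\big).
\]
Green's formula $\int_\D\partial_zF\,dA=\int_\T F\bar z\,dm$, applied to $F=z\zeta U$, gives
\[
\frac p2\Re\int_\D|h|^{p-2}\bar hf\,dA=\int_\D U\,dA+\int_\T U\Re\zeta\,dm-\Big(2-\frac p2\Big)\int_\D U\Re\zeta\,dA .
\]
As $2-p/2\le1/4$, Lemma \ref{trace} shows that the right-hand side is at least $\|h\|_{A^p}^p$. H\"older's inequality now yields $\|h\|_{A^p}\le\frac p2\|f\|_{A^p}$. The matching lower bound is in \cite{S3}.

\textbf{(2)} Case $1\le p\le2$. The function $\CC1$ is not constant and equals $1$ at the origin. So $\|\CC1\|_{A^p}>1\ge p/2$.

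\textbf{(3)} Case $2<p\le27/10$. Put $d=p/2-1\le0.35$, $h=\zeta^{2(\varepsilon-1)/p}$ and $f=\zeta(zh)'$. Then $\frac p2f=(1+d\zeta-\varepsilon z)h$. Since $\varepsilon\int_\D|\zeta|^{2\varepsilon-2}\,dA\to1/2$, the argument used for \eqref{limit} gives
\[
\lim_{\varepsilon\to0}\Big(\big\|\tfrac p2f\big\|_{A^p}^p-\|h\|_{A^p}^p\Big)=\int_\D\frac{|1+d\zeta|^p-1}{|\zeta|^2}\,dA-\frac p2 .
\]
With $X=2d\Re\zeta+d^2|\zeta|^2\ge0$, Taylor's formula gives $|1+d\zeta|^p-1\le\frac p2(X+\frac d2X^2)$. In polar coordinates centred at $z=1$ one computes
\[
\int_\D\frac X{|\zeta|^2}\,dA=2d+d^2,\qquad\int_\D\frac{X^2}{|\zeta|^2}\,dA=3d^2+4d^3+\tfrac32d^4 .
\]
The limit is therefore at most
\[
\tfrac p2\big(2d+d^2+\tfrac32d^3+2d^4+\tfrac34d^5-1\big),
\]
which is negative for $d\le0.35$.
\end{proof}

Whether the Bergman scale also has a single critical exponent remains open.

\end{document}
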